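\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\lce}{\mathrm{lce}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\loc}{\mathrm{locus}}
\newcommand{\leaf}{\mathrm{leaf}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\guess}{\mathrm{guess}}
\newcommand{\occ}{\mathrm{occ}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\title{String Indexing with Compressed Patterns in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to index a string $S$ of length $n$ so that a pattern given by its LZ77 parse can be located without being decompressed. For a pattern with $m$ letters, $z$ phrases, and $\occ$ occurrences, Bille, G{\o}rtz, and Steiner achieved $O(n)$ space and $O(z+\log m+\occ)$ query time. They asked whether the $\log m$ term and their quadratic preprocessing can be avoided. We answer both questions with an index that uses $O(n)$ space, is built in $O(n)$ expected time, and has optimal $O(z+\occ)$ worst-case query time. The parse may be self-referencing and need not be greedy, so the bound carries over to LZ78 and to grammars. The main tool is a decomposition of the suffix tree into paths such that the number of paths visited by a pattern is bounded by a function of $z$ alone.
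\end{abstract}

\section{Introduction}

In the \emph{string indexing with compressed pattern problem} we preprocess a string $S$ and then answer queries of the following form: given a compressed representation of a pattern $P$, report every position at which $P$ occurs in $S$. The problem was introduced by Bille, G{\o}rtz, and Steiner~\cite{BGS} to model a server that receives its queries in compressed form. As they do, we concentrate on Lempel--Ziv 1977 (LZ77) compression~\cite{LZ77}. Throughout, $n$ is the length of $S$, $m$ is the length of $P$, $z$ is the number of phrases in the given parse of $P$, and $\occ$ is the number of occurrences.

A suffix tree takes $O(n)$ space and construction time and answers an uncompressed query in $O(m+\occ)$ time. The natural goal is to keep these bounds with $m$ replaced by $z$. Converting the pattern to a grammar and merging suffix array intervals gives $O(z\log(m/z)\log\log n+\occ)$ time in linear space~\cite{Gagie,Fischer}. If the parse has no self-references, one substring concatenation query~\cite{DRC} per phrase gives $O(z\log\log n+\occ)$ time in linear space, or $O(z+\occ)$ time in $O(n\log^{\epsilon}n)$ space.

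To our knowledge, the best previous linear space solution is that of~\cite{BGS}, with query time $O(z+\log m+\occ)$. It has three limitations. First, a self-referencing parse can describe an arbitrarily long pattern with two phrases, so the $\log m$ term can dominate. Second, the expected preprocessing time is $O(n^2+\sum_i z_i\log\log n)$, where $z_i$ is the number of phrases of the $i$th suffix of $S$. Third, the pattern must be parsed greedily, with ties broken in the same way as in the index. The first two points are posed as open problems in~\cite{BGS}. We remove all three.

\begin{theorem}\label{thm:main}
Let $S$ be a string of length $n$ over an integer alphabet of size $\sigma=n^{O(1)}$. There is a data structure of $O(n)$ space that, given any LZ77 parse with $z$ phrases of a pattern $P$, possibly with self-references, reports all occurrences of $P$ in $O(z+\occ)$ worst-case time. It can be built in $O(n)$ expected time, and deterministically in $O(n)$ time if $\sigma=\log^{O(1)}n$.
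\end{theorem}

The query time is that of reading the input and writing the output. The space is optimal for $\sigma=n^{\Omega(1)}$, since the index determines $S$. Answers are always correct, and randomness is needed only to store the children of the suffix tree nodes. In $O(z)$ time the algorithm finds the longest prefix of $P$ that occurs in $S$, together with its suffix array interval. Hence existence and counting queries take $O(z)$ time. We also observe that the query time cannot be achieved in space close to the compressed size of $S$.

The proof combines two ideas. We search along a decomposition of the suffix tree into paths, and the first idea is to choose these paths by a simple rule for predicting the next letter of a string. We prove that the rule errs at most $2^{O(z)}$ times on a string with $z$ phrases, however long the string is. The second idea is that an exponential bound is enough. For each $z$ we tabulate shortcuts for only one in every $2^{\Theta(z)}$ suffixes, which takes linear space over all $z$. As long as the pattern agrees with one of these suffixes, we process a phrase in constant time. Afterwards only $2^{O(z)}$ candidate occurrences remain, and a heavy path search finishes in $O(z)$ time.

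Several ingredients have earlier sources. Matching a phrase by comparing two suffixes of $S$ (Lemma~\ref{lem:lce}) is from~\cite{BGS}. Following heavy paths with such comparisons, and treating frequent and rare strings separately, are familiar from indexing with errors and wildcards~\cite{CGL,BGVV}. Becker et al.~\cite{STPD} use other path decompositions of the suffix tree to compress it. Kosoy~\cite{Kosoy} and Avnery~\cite{Avnery} study predictors with $O(z\log m)$ mistakes, whereas we need a bound that does not involve $m$. Lemma~\ref{lem:cube} is a variant of the cube case of the theorem of Mignosi, Restivo, and Salemi~\cite{MRS} that local periodicity implies global periodicity.

Section~\ref{sec:prelim} fixes notation and lists the tools we use. Section~\ref{sec:simple} gives a solution with $O(z+\log n+\occ)$ query time. Section~\ref{sec:periodic} defines and analyzes the new path decomposition. Section~\ref{sec:jump} uses it to reach $O(z+\occ)$ time, and Section~\ref{sec:det} treats deterministic construction. Section~\ref{sec:other} covers other compression schemes, and Section~\ref{sec:lower} proves the lower bound.

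\section{Preliminaries}\label{sec:prelim}

We use the word RAM with words of $\Theta(\log n)$ bits and measure space in words. As usual, a constant number of precomputed values that depend only on the word length are available. Positions start at $0$, and $Y[i,j)$ stands for $Y[i]\cdots Y[j-1]$. We assume that $S$ ends with a letter $\$$ that occurs nowhere else in $S$ and not in $P$. We write $S_i=S[i,n)$, and $\lce(i,j)$ for the length of the longest common prefix of $S_i$ and $S_j$. A substring of $S$ is represented by a starting position and a length.

\paragraph{Periods}
An integer $r$ with $1\le r\le|Y|$ is a \emph{period} of $Y$ if $Y[t]=Y[t-r]$ for all $r\le t<|Y|$. The smallest period is $\per(Y)$. The \emph{periodicity lemma}~\cite{FW} says that if $r$ and $q$ are periods of $Y$ and $|Y|\ge r+q$, then $\gcd(r,q)$ is a period of $Y$. In this paper a nonempty string $Y$ is called \emph{periodic} if $|Y|\ge4\per(Y)$. A \emph{cube} is a string $uuu$ with $u$ nonempty.

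\paragraph{Suffix Trees}
For a node $v$ of the suffix tree of $S$, let $\str(v)$ be the string spelled from the root to $v$. For a substring $Y$ of $S$, let $\loc(Y)$ be the highest node $v$ such that $Y$ is a prefix of $\str(v)$. The leaves below it are the occurrences of $Y$. They form an interval of the suffix array, which we store at the node. The \emph{suffix link} of an internal node $v$ other than the root leads to the node whose string is $\str(v)$ without its first letter. The suffix tree, its suffix links, and the suffix array can be built deterministically in $O(n)$ time~\cite{FFM}. After deterministic preprocessing in $O(n)$ time and space, each of the following queries takes constant time:
\begin{itemize}
\item compute $\lce(i,j)$~\cite{HT};
\item find $\loc(S[i,j))$~\cite{BKPR};
\item decide whether $\per(S[i,j))\le(j-i)/2$, and if so return this period~\cite{Runs};
\item in any fixed rooted tree with $O(n)$ nodes, find the ancestor of a given node at a given depth (a \emph{level ancestor} query)~\cite{BF}.
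\end{itemize}

\paragraph{Dictionaries}
A static dictionary on $N$ keys of $O(\log n)$ bits, with $O(N)$ space and constant worst-case lookup time, can be built in $O(N)$ expected time~\cite{FKS} or deterministically in $O(N\log N)$ time~\cite{HMP}. If $N=\log^{O(1)}n$, it can be built deterministically in $O(N)$ time~\cite{PT14}. We use dictionaries to answer \emph{child queries}, which ask for the child of a suffix tree node whose edge starts with a given letter.

\paragraph{LZ77}
An \emph{LZ77 parse} of $P$ is a partition of $P$ into $z$ consecutive phrases. A phrase starting at position $p$ is either a single letter, given explicitly, or a \emph{copy} $(r,l)$ with \emph{offset} $1\le r\le p$ and length $l\ge1$. The copy states that $P[t]=P[t-r]$ for all $p\le t<p+l$. It is \emph{self-referencing} if $l>r$. If $\rho=P[p-r,p)$, the copy is a prefix of $\rho^\infty=\rho\rho\rho\cdots$. We do not require phrases to be as long as possible. Each phrase is assumed to fit in $O(1)$ words.

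\section{A Simple Data Structure}\label{sec:simple}

We start with a solution that has $O(z+\log n+\occ)$ query time. Its basic operation works for every decomposition of the suffix tree into paths, and we will later apply it to a second decomposition.

\paragraph{Paths and Turns}
A \emph{path decomposition} selects one \emph{preferred} child of each internal node. The edges to preferred children partition the nodes into paths, each ending at a leaf. For a substring $Y$ of $S$, let $\leaf(Y)$ be the starting position of the suffix at the end of the path through $\loc(Y)$.

A \emph{turn} is either the empty string or a string $\str(v)a$, where $a$ is the first letter on the edge from $v$ to a child that is not preferred. The loci of the turns are exactly the top nodes of the paths, and we identify a turn by its locus. The \emph{turns of $Y$} are the turns that are prefixes of $Y$, ordered by length, and $\last(Y)$ is the longest one. Since $\loc(Y)$ and $\loc(\last(Y))$ lie on the same path,
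\begin{equation}\label{eq:last}
\leaf(Y)=\leaf(\last(Y)),\qquad\text{and $Y$ is a prefix of $S_{\leaf(Y)}$.}
\end{equation}
By storing both ends of each path at all of its nodes, we obtain $\leaf(Y)$ and $\last(Y)$ in constant time.

\paragraph{Matching a Copy}
The next lemma lets us compare a copy with a suffix of $S$ without looking at the letters of $P$.

\begin{lemma}[cf.\ {\cite[Lemma 3.1]{BGS}}]\label{lem:lce}
Suppose that $P[0,p)$ occurs at position $i$ and that the next $l$ letters of $P$ belong to a copy with offset $r$. Let $t=\min(l,\lce(i+p,i+p-r))$. Then $P[0,p+t)$ occurs at $i$, and if $t<l$ then $P[p+t]=S[i+p+t-r]\ne S[i+p+t]$.
\end{lemma}
\begin{proof}
If $P[0,q)$ occurs at $i$ and $p\le q<p+l$, then $P[q]=P[q-r]=S[i+q-r]$. So the match extends by one letter exactly when $S[i+q]=S[i+q-r]$. The claim follows by induction on $q$.
\end{proof}

\subsection{The Data Structure}
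We store the structures of Section~\ref{sec:prelim} and the \emph{heavy} path decomposition~\cite{ST}, in which the preferred child is one with the most leaves below it.

\subsection{Algorithm}
We maintain a \emph{matched prefix} $X=P[0,p)$, initially empty, and one of its occurrences. To \emph{append} a letter $a$, we find $v=\loc(X)$. If $|X|<|\str(v)|$, we compare $a$ with the next letter on the edge, and otherwise we make a child query. This yields an occurrence of $Xa$ or shows that there is none. In the latter case the search \emph{stops}.

A \emph{step} does the following.
\begin{itemize}
\item If the current phrase is a letter, append it.
\item If the current phrase is a copy with $l$ letters left, apply Lemma~\ref{lem:lce} with $i=\leaf(X)$ and extend $X$ by $t$ letters. If $t<l$, also append the next letter of $P$, which the lemma provides.
\end{itemize}
We repeat steps until $X=P$ or the search stops. The occurrences of $X$ are then read from the interval at $\loc(X)$.

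\subsection{Correctness}
By Lemma~\ref{lem:lce}, $X$ is always a prefix of $P$ that occurs in $S$. The search stops only if the next longer prefix does not occur. Thus the final $X$ is the longest prefix of $P$ that occurs in $S$.

\subsection{Analysis}
A step takes constant time, and it either stops the search or extends $X$. Suppose that it neither stops the search nor completes the phrase. Then it has appended a letter that differs from the corresponding letter of $S_i$. From the locus of the old matched prefix, $S_i$ follows only preferred edges. Hence \emph{the new matched prefix is a turn}. This holds for every path decomposition.

In the heavy path decomposition, a child that is not preferred has at most half as many leaves as its parent. So a step that ends at a turn at least halves the number of occurrences of $X$. Every other step completes a phrase or is the last one. If $X$ has fewer than $K$ occurrences after the first step, there are therefore $O(z+\log K)$ steps. We record this in the form needed later.

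\begin{lemma}\label{lem:heavy}
Suppose that $P[0,p)$ has been matched, $p<m$, and $P[0,p+1)$ has fewer than $K$ occurrences in $S$. Then the heavy path search finds the longest prefix of $P$ that occurs in $S$ in $O(z+\log K)$ further time. In particular, a whole query takes $O(z+\log n+\occ)$ time.
\end{lemma}

\section{The Periodic Path Decomposition}\label{sec:periodic}

In the heavy path decomposition, even the string $\texttt{a}^m$ can have many turns. We now define a decomposition in which a string with few phrases has few turns.

If a string $Y$ has a periodic suffix, let $R$ be the longest one and set
\[
\guess(Y)=Y[\,|Y|-\per(R)\,].
\]
This is the letter that continues the period of $R$. If $Y$ has no periodic suffix, $\guess(Y)$ is undefined. A position $t$ of $Y$ is a \emph{mistake} if $\guess(Y[0,t))$ is undefined or differs from $Y[t]$. Let $\mu(Y)$ be the number of mistakes in $Y$.

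In the \emph{periodic} path decomposition, the preferred child of $v$ is the one whose edge starts with $\guess(\str(v))$. If there is no such child, we choose arbitrarily. Consequently,
\begin{equation}\label{eq:turn}
\text{if $Y[0,t+1)$ is a turn, then $t$ is a mistake in $Y$.}
\end{equation}

\begin{lemma}\label{lem:guess}
If $Y$ has period $r$, then $Y$ has no mistake at any position $t\ge4r$.
\end{lemma}
\begin{proof}
The prefix $Y[0,t)$ is periodic, so it is its own longest periodic suffix. Its smallest period $\pi$ divides $r$ by the periodicity lemma. Hence $\guess(Y[0,t))=Y[t-\pi]=Y[t-r]=Y[t]$.
\end{proof}

For the rest of the section, fix a string $P$ that has an LZ77 parse with $z\ge1$ phrases. We bound the number of mistakes in every substring of $P$. The following induction over the phrases will be used twice.

\begin{lemma}\label{lem:induction}
Let $h\ge0$, and let $f$ be a nonnegative function on the substrings of $P$ such that
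\begin{enumerate}
\item[(i)] $f(Y)\le1$ if $|Y|\le1$;
\item[(ii)] $f(Y_1Y_2)\le f(Y_1)+f(Y_2)+h$;
\item[(iii)] $f(Y)=f(Y[0,4r))$ if $Y$ has period $r$ and $|Y|>4r$.
\end{enumerate}
Then $f(Y)+h\le6^z(1+h)$ for every substring $Y$ of $P$.
\end{lemma}
\begin{proof}
Let $g=f+h$, so that $g(Y_1Y_2)\le g(Y_1)+g(Y_2)$. Let $P_k$ be the concatenation of the first $k$ phrases and let $G_k=6^k(1+h)$. We show that $g\le G_k$ on all substrings of $P_k$. For $k=0$ this follows from (i).

A substring of $P_{k+1}$ has the form $Y_1Y_2$, where $Y_1$ is a substring of $P_k$ and $Y_2$ is a substring of phrase $k+1$. It suffices to show $g(Y_2)\le5G_k$. If $|Y_2|\le1$, use (i). Otherwise the phrase is a copy with some offset $r$, and $Y_2$ is a substring of $\rho^\infty$, where $\rho$ consists of the last $r$ letters of $P_k$. By (iii) we may assume $|Y_2|\le4r$. Then $Y_2$ is a concatenation of at most five substrings of $\rho$, and each is a substring of $P_k$.
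\end{proof}

\subsection{Counting Periods}
Let $\Pi$ be the set of values $\per(R)$ over all periodic substrings $R$ of $P$. To bound its size, we charge each value to a different prefix of $P$. Call a cube \emph{minimal} if none of its proper suffixes is a cube.

\begin{lemma}\label{lem:cube}
Every periodic string $R$ contains a minimal cube of length $3\per(R)$.
\end{lemma}
\begin{proof}
Let $\pi=\per(R)$, and extend $R$ to a two-sided infinite string $A$ with period $\pi$. For $x\in\mathbb Z$, let $c(x)\le\pi$ be the smallest $q$ such that $A[x-3q,x)$ is a cube. Choose $x$ so that $q=c(x)$ is as large as possible. If $q=\pi$, then $A[x-3\pi,x)$ is a minimal cube, and it occurs in $R$ because $|R|\ge4\pi$.

Suppose that $q<\pi$. Let $s\le x-3q$ be the smallest index such that $A[s,x)$ has period $q$. It exists, since otherwise $R$ would have period $q$. Choose $y\equiv x\pmod q$ with $2q\le y-s<3q$. Then
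\begin{equation}\label{eq:suffix}
A[s,y)\text{ is a suffix of }A[s,x).
\end{equation}
Let $q'=c(y)$. By the choice of $x$ we have $q'\le q$. There are three cases.
\begin{itemize}
\item If $q'=q$, the cube $A[y-3q,y)$ contains the positions $s-1$ and $s-1+q$. Then $A[s-1,x)$ has period $q$, contrary to the choice of $s$.
\item If $q'<q$ and $3q'\le y-s$, then by~\eqref{eq:suffix} a cube of length $3q'$ ends at $x$, contrary to $c(x)=q$.
\item If $q'<q$ and $3q'>y-s$, then $A[s,y)$ has the periods $q$ and $q'$ and length at least $2q$. So it has period $d=\gcd(q,q')\le q/2$ and ends with a cube of length $3d$. By~\eqref{eq:suffix} this again contradicts $c(x)=q$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:periods}
$|\Pi|\le6^z$.
\end{lemma}
\begin{proof}
Call a nonempty string \emph{bare} if it has no periodic suffix, and let $b(Y)$ be the number of bare prefixes of $Y$. We apply Lemma~\ref{lem:induction} to $b$ with $h=0$. Condition (i) is clear. Condition (ii) holds because a nonempty suffix of a bare string is bare. Condition (iii) holds because a string with period $r$ and length at least $4r$ is not bare. Thus $b(P)\le6^z$.

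Let $\pi\in\Pi$. By Lemma~\ref{lem:cube}, $P$ contains a minimal cube $C$ of length $3\pi$. Let $Q$ be the shortest prefix of $P$ that ends with $C$. We claim that $Q$ is bare. Suppose instead that it has a periodic suffix with smallest period $q$. If $q<\pi$, the last $3q$ letters of $Q$ form a cube, so $C$ is not minimal. If $q\ge\pi$, then $C$ lies within the last $3q$ letters of a suffix with period $q$ and length at least $4q$. So $C$ also occurs $q$ positions earlier, contrary to the choice of $Q$.

Finally, $Q$ determines $\pi$, since $C$ is the shortest cube that is a suffix of $Q$. Hence $|\Pi|\le b(P)$.
\end{proof}

\subsection{Counting Mistakes}

\begin{lemma}\label{lem:concat}
If $Y=Y_1Y_2$ is a substring of $P$, then $\mu(Y)\le\mu(Y_1)+\mu(Y_2)+2|\Pi|$.
\end{lemma}
\begin{proof}
Let $x=|Y_1|$. The mistakes of $Y$ before position $x$ are those of $Y_1$. Consider a mistake $t\ge x$. If no periodic suffix of $Y[0,t)$ starts before $x$, then $Y[0,t)$ and $Y[x,t)$ have the same periodic suffixes, and $t-x$ is a mistake in $Y_2$. Otherwise the longest periodic suffix of $Y[0,t)$ starts before $x$. Its smallest period $\pi$ belongs to $\Pi$, and $Y[t]\ne Y[t-\pi]$. We charge $t$ to $\pi$.

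Suppose that $t<t'$ are both charged to $\pi$. Let $Y[s',t')$, with $s'<x$, be the longest periodic suffix of $Y[0,t')$. It has period $\pi$ and contains position $t$, so it cannot contain position $t-\pi$. Thus $t-\pi<s'<x$, which gives
\[
t<x+\pi\qquad\text{and}\qquad t'\ge s'+4\pi>t+3\pi\ge x+3\pi .
\]
If three mistakes were charged to $\pi$, the middle one would be both less than $x+\pi$ and greater than $x+3\pi$. So each $\pi$ is charged at most twice.
\end{proof}

By Lemmas~\ref{lem:guess}, \ref{lem:periods}, and~\ref{lem:concat}, the function $\mu$ satisfies the conditions of Lemma~\ref{lem:induction} with $h=2\cdot6^z$. Hence every substring $Y$ of $P$ has $\mu(Y)\le2\cdot36^z-6^z$. By~\eqref{eq:turn}, $Y$ has at most $\mu(Y)+1\le2^{7z}$ turns. This proves the key property of the decomposition.

\begin{lemma}\label{lem:turns}
If $P$ has an LZ77 parse with $z\ge1$ phrases, then every substring of $P$ that occurs in $S$ has at most $2^{7z}$ turns in the periodic path decomposition.
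\end{lemma}

\subsection{Preprocessing}
For an internal node $v$, let $\pi(v)$ be the smallest period of the longest periodic suffix of $\str(v)$, if there is one. We bucket sort the nodes by $|\str(v)|$ and process them in this order. At the root, $\pi$ is undefined. At any other node, one period query tells us whether $\str(v)$ is periodic, and if so gives $\pi(v)$. If it is not, $\pi(v)$ equals the value at the target of the suffix link of $v$. We then read $\guess(\str(v))$ from $S$ and scan the children of $v$. The decomposition is thus built deterministically in $O(n)$ time.

\section{Jump Table Solution}\label{sec:jump}

We now show how to skip all turns within a phrase at once, provided that the matched prefix is still frequent. From here on, turns, $\leaf$, and $\last$ refer to the periodic path decomposition.

\paragraph{Jump Tables}
Let $D,K\ge2$ be integers. We \emph{sample} every $K$th suffix in suffix array order, which gives $\lfloor n/K\rfloor$ suffixes. A string is \emph{covered} if it is a prefix of a sampled suffix. Any $K$ consecutive entries of the suffix array include a sampled suffix, so
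\begin{equation}\label{eq:rare}
\text{a string that is not covered has fewer than $K$ occurrences.}
\end{equation}

Consider a sampled suffix $S_i$, a turn $Z\ne S_i$ among the first $D$ turns of $S_i$, and a turn $W$ among the first $D$ turns of $S_{i+|Z|}$. We call $i$ a \emph{candidate} for the key $(Z,W)$, with \emph{score} $\lce(i+|Z|,\leaf(W))$. The \emph{jump table} $J(D,K)$ is a dictionary that stores, for every key that has a candidate, one candidate of maximum score. It has at most $nD^2/K$ keys.

\begin{lemma}\label{lem:table}
Let $Z$ be a turn and $V$ a substring of $S$. Suppose that neither contains $\$$ and that each has at most $D$ turns.
\begin{enumerate}
\item[(a)] For a turn $W$ of $V$, the key $(Z,W)$ is in $J(D,K)$ if and only if $ZW$ is covered.
\item[(b)] Suppose that $Z$ is covered. Let $W$ be the longest turn of $V$ such that $(Z,W)$ is in the table, and let $i$ be the stored candidate. Then the longest covered prefix of $ZV$ is the longest common prefix of $ZV$ and $S_i$.
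\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $j$ is a candidate for $(Z,W)$, then $ZW$ is a prefix of the sampled suffix $S_j$. Conversely, let $ZW$ be a prefix of a sampled suffix $S_j$. Then $Z$ is among the first $D$ turns of $S_j$, and $Z\ne S_j$ because $Z$ does not contain $\$$. Also, $W$ is among the first $D$ turns of $S_{j+|Z|}$. So $j$ is a candidate.

(b) Let $ZV'$ be the longest covered prefix of $ZV$, and let $S_j$ be a sampled suffix that starts with it. By (a), $W=\last(V')$. By~\eqref{eq:last}, $V'$ is a prefix of $S_{\leaf(W)}$. Hence $j$ is a candidate for $(Z,W)$ with score at least $|V'|$. The score of $i$ is at least as large, so $S_i$ starts with $ZV'$. It matches no longer prefix of $ZV$, because $S_i$ is sampled.
\end{proof}

\subsection{The Data Structure}
We store the structure of Section~\ref{sec:simple} and the periodic path decomposition. We also store the tree of turns, in which the parent of a nonempty turn is the longest turn that is a proper prefix of it. With level ancestor queries on this tree, we find the $j$th turn of any substring of $S$ in constant time. Finally, let
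\[
D_z=2^{7z}\qquad\text{and}\qquad K_z=2^{21z}.
\]
For each $z\ge1$ with $K_z\le n$ we store the table $J(D_z,K_z)$.

\subsection{Algorithm}
Let $z$ be the number of phrases in the query. If $21z>\log_2n$, we use Lemma~\ref{lem:heavy}, which then takes $O(z)$ time to find the locus. Otherwise let $D=D_z$ and $K=K_z$.

We first split each copy with offset $r$ into at most four copies with the same offset. The first three have length at most $r$. The fourth is present only if the length exceeds $3r$, and it contains everything after the first $3r$ letters. This leaves at most $4z$ phrases. The values $D$ and $K$ still refer to the original $z$.

The search begins with a \emph{fast phase}, which performs steps in the periodic path decomposition. Whenever a step neither stops the search nor completes the phrase, the matched prefix is a turn $Z$, and a nonempty part $U$ of a copy remains. We then make a \emph{jump}:
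\begin{enumerate}
\item Find the longest prefix $V$ of $U$ that occurs in $S$, together with an occurrence. This takes constant time, as shown in Section~\ref{sec:self}.
\item Look up $(Z,\last(V))$ in $J(D,K)$. If it is missing, binary search over the turns of $V$ for the longest $W$ such that $(Z,W)$ is in the table.
\item If no key was found, the matched prefix remains $Z$. Otherwise let $i$ be the stored candidate. With one $\lce$ query, extend the matched prefix to the longest common prefix of $ZV$ and $S_i$.
\end{enumerate}
If the jump matches all of $U$, the fast phase continues with the next phrase. If not, the fast phase ends, and we finish with the heavy path search of Lemma~\ref{lem:heavy}.

\subsection{Correctness}
Both $Z$ and $V$ are substrings of $P$ that occur in $S$. By Lemma~\ref{lem:turns} each has at most $D$ turns, so Lemma~\ref{lem:table} applies. Prefixes of covered strings are covered. Hence, by part (a), the turns $W$ of $V$ for which $(Z,W)$ is in the table form an initial segment of the turns of $V$, and the binary search is valid.

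A jump always ends with a prefix of $P$ and a position at which it occurs. The search terminates only when all of $P$ is matched or an appended letter fails. As in Section~\ref{sec:simple}, it therefore returns the longest prefix of $P$ that occurs in $S$.

\subsection{Analysis}
The jump tables have at most
\[
\sum_{z\ge1}\frac{nD_z^2}{K_z}=\sum_{z\ge1}\frac{n}{2^{7z}}=O(n)
\]
keys in total, and all other components use linear space.

The fast phase makes at most one step and one jump per phrase. If a jump matches all of $U$, then $V=U$ and $ZV$ is covered. So its first lookup succeeds, and it takes constant time. At most one jump fails to match all of $U$, and it takes $O(\log D)=O(z)$ time.

Let $P[0,p)$ be the matched prefix after this last jump. We claim that $P[0,p+1)$ is not covered. If no key was found, then by Lemma~\ref{lem:table}(a) with the empty turn, $Z$ itself is not covered. Otherwise, by Lemma~\ref{lem:table}(b), $P[0,p)$ is the longest covered prefix of $ZV$. If it is shorter than $ZV$, the claim is immediate. If it equals $ZV$, then $V\ne U$, and $V$ followed by the next letter of $P$ does not occur in $S$ at all. This proves the claim.

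By~\eqref{eq:rare}, $P[0,p+1)$ has fewer than $K$ occurrences. Lemma~\ref{lem:heavy} thus completes the search in $O(z+\log K)=O(z)$ time. Reporting takes $O(\occ)$ time.

\subsection{Handling Self-Referencing Phrases}\label{sec:self}
It remains to implement the first item of a jump. Let $r$ be the offset of the current copy, and let $\rho$ consist of the last $r$ letters of $Z$. Then $U$ is a prefix of $\rho^\infty$, and the known occurrence of $Z$ gives an occurrence of $\rho$. If $|U|\le r$, then $V=U$ is a prefix of this occurrence.

If $|U|>r$, we are in the fourth part of an original copy, and at least $3r$ letters of that copy have been matched. The copy and the $r$ letters before it together have period $r$. Hence $Z$ ends with $\rho^4$, and we know an occurrence of $\rho^4$. The next lemma gives the longest prefix of $\rho^\infty$ that occurs in $S$ in constant time. We obtain $V$ by truncating it to at most $|U|$ letters.

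\begin{lemma}
Suppose that $\rho^4$ occurs in $S$. Let $r=|\rho|$ and $e=\leaf(\rho^4)$. The longest prefix of $\rho^\infty$ that occurs in $S$ has length $r+\lce(e,e+r)$ and occurs at $e$.
\end{lemma}
\begin{proof}
Let $Y$ be this prefix. By Lemma~\ref{lem:guess} and~\eqref{eq:turn}, no turn of $Y$ is longer than $4r$, so $\last(Y)=\last(\rho^4)$. By~\eqref{eq:last}, $Y$ is a prefix of $S_e$. Since $Y$ is as long as possible, it is the longest prefix of $S_e$ with period $r$.
\end{proof}

\subsection{Preprocessing}
Both decompositions and the tree of turns are built in $O(n)$ time. Using level ancestor and $\lce$ queries, we list each candidate and its score in constant time. The sum in the analysis bounds the number of candidates by $O(n)$. We radix sort all of them by $(z,Z,W)$ and keep a best candidate for each key. So far everything is deterministic. The dictionaries for the jump tables and for child queries take $O(n)$ expected time to build. In summary, we have the following.

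\begin{lemma}\label{lem:main}
In $O(n)$ expected time we can build an index of $O(n)$ space that reports the occurrences of a pattern, given by any LZ77 parse with $z$ phrases, in $O(z+\occ)$ worst-case time.
\end{lemma}

\section{Deterministic Construction}\label{sec:det}

We next remove the randomization from the jump tables. We replace each table by two: one with few keys in total, and one with few keys per turn. Let $L=\lceil\log_2n\rceil$.

\subsection{The Data Structure}
For each $z$ with $K_z\le n$ we store the \emph{coarse} table $J(D_z,K_zL)$. If $D_z\le L$, we also store a \emph{fine} table. It consists of those entries $(Z,W)$ of $J(D_z,K_z)$ for which $Z$ has fewer than $K_zL$ occurrences. All coarse tables share one dictionary. The fine entries are grouped by $Z$, and each turn $Z$ has its own dictionary with keys $(z,W)$.

\subsection{Algorithm}
We run the fast phase with the coarse table. If it ends before the search is complete and $D_z\le L$, we continue with a second fast phase that uses the fine table. We finish with the heavy path search.

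\subsection{Correctness}
When the first phase ends, the matched prefix followed by the next letter of $P$ has fewer than $K_zL$ occurrences. Every turn $Z$ at which the second phase jumps extends this string. So the fine table contains all entries of $J(D_z,K_z)$ with first component $Z$, and the second phase behaves exactly as in Section~\ref{sec:jump}.

\subsection{Analysis}
Each fast phase takes $O(z)$ time. If $D_z\le L$, the heavy path search takes $O(z+\log K_z)=O(z)$ time. If $D_z>L$, it takes $O(z+\log(K_zL))$ time, which is also $O(z)$.

The entries of all tables are computed deterministically in $O(n)$ time, as before. The coarse tables have $O(n/L)$ keys in total, so their dictionary is built in $O(n)$ time~\cite{HMP}. A turn with fewer than $K_zL$ occurrences is a prefix of at most $L$ suffixes sampled for $J(D_z,K_z)$, so it has at most $LD_z$ keys in that table. Summing over all $z$ with $D_z\le L$ gives at most $2L^2$ keys per turn. Each such dictionary is built in time linear in its size~\cite{PT14}.

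\begin{lemma}\label{lem:det}
Given a suffix tree of $S$ that uses $O(n)$ space and supports child queries in constant time, an index with the space and query time of Lemma~\ref{lem:main} can be built deterministically in $O(n)$ time.
\end{lemma}

If $\sigma=\log^{O(1)}n$, the dictionaries for child queries are also small enough for~\cite{PT14}. Together with Lemma~\ref{lem:main}, this completes the proof of Theorem~\ref{thm:main}.

\section{LZ78- and Grammar-Compressed Patterns}\label{sec:other}

Because Theorem~\ref{thm:main} accepts any parse, other schemes need no new data structure. We translate the query into an LZ77 parse from left to right. We may stop once $n$ letters have been described, since no longer prefix can occur in $S$.

\paragraph{LZ78}
An LZ78 phrase~\cite{LZ78} is an earlier phrase, possibly empty, followed by a letter. By recording the start and length of each phrase, we turn it into at most one copy and one letter in constant time.

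\paragraph{Grammars}
A \emph{run-length grammar} is an acyclic grammar with one rule per nonterminal, of the form $A\to a$, $A\to BC$, or $A\to B^k$. Straight-line programs are the special case without rules of the third form. Following Rytter~\cite{Rytter}, we traverse the derivation from left to right and expand a nonterminal only when we first meet it. A terminal gives a letter, and each later visit to a nonterminal gives a copy of its first expansion. For a rule $A\to B^k$, we process the first $B$ and describe the other $k-1$ by one copy whose offset is the length of the expansion of $B$. A grammar with $g$ rules yields $O(g)$ phrases in $O(g)$ time.

\begin{theorem}
The index of Theorem~\ref{thm:main} answers a query in $O(g+\occ)$ time if the pattern is given by an LZ78 parse with $g$ phrases or by a run-length grammar with $g$ rules.
\end{theorem}

\section{Compressed Indexed Strings}\label{sec:lower}

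Bille, G{\o}rtz, and Steiner also ask about the case in which $S$ is compressed as well. Here the query time of Theorem~\ref{thm:main} is out of reach. We show this by a reduction from \emph{colored predecessor search}, a problem that Kempa and Kociumaka~\cite{KK} use for lower bounds on other queries in compressed space.

In this problem we store $N$ integers from $\{1,\dots,N^2\}$, each colored red or blue. A query $q$ asks whether the largest stored integer that is at most $q$ exists and is red. In the cell probe model, any structure with $N\log^{O(1)}N$ words of $\Theta(\log N)$ bits needs $\Omega(\log\log N)$ time per query~\cite{PT06}.

\begin{theorem}
Any index that uses $z_S\log^{O(1)}n$ words, where $z_S$ is the smallest number of phrases in an LZ77 parse of $S$, needs $\Omega(\log\log n)$ query time in the worst case. This holds even for a constant-size alphabet and for queries with $z\le4$ and $\occ\le1$.
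\end{theorem}
\begin{proof}
Let $M=N^2+1$. For each red integer $x$, let $\{x,\dots,y\}$ be the set of queries in $\{1,\dots,N^2\}$ whose predecessor is $x$, and form the block $\texttt{a}^{M-x}\texttt{b}^{y}\texttt{c}$. Let $S$ be the concatenation of these blocks, padded with the letter $\texttt{c}$ and terminated by $\$$ so that $n=4N^3$. Then $z_S=O(N)$.

For a query $q$, the pattern $\texttt{a}^{M-q}\texttt{b}^{q}$ has a parse with at most four phrases. It can occur only inside a block and at most once per block. It occurs in the block of $x$ if and only if $x\le q\le y$. These intervals are disjoint. So the pattern occurs once if the predecessor of $q$ is red, and not at all otherwise. The index therefore solves colored predecessor search in $N\log^{O(1)}N$ words, and $\log\log N=\Theta(\log\log n)$.
\end{proof}

\section{Open Problems}

For LZ77-compressed patterns, the index matches the suffix tree in space and construction time and has optimal query time. Some related questions remain.
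\begin{itemize}
\item Can the construction be made deterministic and linear for all polynomial alphabets? By Lemma~\ref{lem:det}, a deterministic linear-time construction of static dictionaries over a polynomial universe would suffice. It is also necessary, since one-letter queries are dictionary lookups.
\item For small alphabets, can existence and counting queries be answered in $O(z)$ time with $O(n\log\sigma)$ bits?
\item The constants in $D_z$ and $K_z$ are large, and we have not optimized them. Is the number of mistakes in fact polynomial in $z$?
\item What is the best query time in $z_S\log^{O(1)}n$ space?
\end{itemize}

\end{document}
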